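\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The mixing of GOST]{GOST is almost $t$-wise independent\\ after polynomially many rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Feistel network of GOST on two words of $n$ bits, with arbitrary bijective S-boxes on $m$ bits. We show that its round functions generate the alternating group with a spectral gap of at least $(2^m n)^{-C}$, where $C$ is an absolute constant. Hence $(2^m n)^{C}(t+\log(1/\eps))$ rounds with independent keys are $t$-wise independent up to a relative error $\eps$, for every $t\le 2^{2n}-2$. At least $t$ rounds are necessary. We first bound the gap on pairs of plaintexts, and then pass to the whole group by a quantitative form of a theorem of Bochert.
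\end{abstract}

\maketitle

\section{Introduction}

The group generated by a block cipher measures what can be gained by iterating it. If the group is small, then no number of rounds makes the cipher secure, as Kaliski, Rivest and Sherman explained in their study of DES~\cite{KRS}. Beginning with Coppersmith and Grossman~\cite{CG} and Even and Goldreich~\cite{EG}, the group has been shown to be alternating for many designs, among them DES~\cite{Wer}, AES-like ciphers~\cite{CDS} and certain Feistel networks with XSL round functions~\cite{AP}. Such a result implies that the cipher, with independent round keys, tends to a random even permutation as the number of rounds grows (compare~\cite{HSW}). It gives no useful bound on the number of rounds, and the example of Murphy, Paterson and Wild~\cite{MPW} shows that a large group alone does not make a cipher strong. What one would like to know is the rate of convergence.

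Aragona, Caranti and Sala~\cite{ACS} studied GOST 28147-89~\cite{Dol}. They enlarged its round by allowing arbitrary modular translations of both halves of the state, and proved that the enlarged rounds generate the alternating group, provided that the S-boxes are bijective and the rotation is by at least one S-box in either direction. The translations are essential to their proof, which leaves open the group of GOST itself. The same difficulty, for Feistel networks whose key is added inside the round function, is noted in~\cite{ACC}.

The rate of convergence is usually expressed through $t$-wise independence. Liu, Tessaro and Vaikuntanathan~\cite{LTV} proposed to prove this property for concrete ciphers, and did so for AES when $t=2$. Beyne, Leander and Sch\"utt~\cite{BLS} have much sharper bounds for $t=2$, while the results of~\cite{LPTV} for larger $t$ concern secret random S-boxes. For random reversible circuits, where the key chooses the gates and the wires, polynomial bounds are due to Gowers~\cite{Gow} and to Brodsky and Hoory~\cite{BH}. Chen, Haah, Haferkamp, Liu, Metger and Tan~\cite{CHH} obtained for these circuits a spectral gap independent of $t$, using the expanders of Kassabov~\cite{Kas}.

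In this paper we prove such a gap for the unmodified round functions of GOST, under the assumptions of~\cite{ACS}. The S-boxes are fixed and public, and may even be the identity. For S-boxes of a given size, $t\cdot n^{O(1)}$ rounds with independent keys withstand every attack that uses $t$ chosen plaintexts and ciphertexts, whatever its running time. This holds up to the full codebook less two entries, and is optimal up to the factor $n^{O(1)}$. We know of no earlier polynomial bound for this family, even for $t=2$. The result is asymptotic in the word length $n$ and our exponent is very large, so it makes no claim about the $32$ rounds and the key schedule of the standard.

The proof has two parts. The first treats pairs of plaintexts. The difficulties there are that the key never touches the state directly, and that we have no assumption of nonlinearity, so all the mixing has to be drawn from the carries of the key addition. The second part applies to any random permutation. Bochert proved that a doubly transitive group with an element of small support contains the alternating group. Babai, Beals and Seress~\cite{BBS} and Helfgott, Seress and Zuk~\cite{HSZ} made arguments of this kind quantitative by taking commutators with random conjugates, and we use their procedure. They go down to a $3$-cycle, which costs a power of the degree $2^{2n}$ in the gap. We keep an element at every intermediate size of support, and use one of density about $1/t$ for the representations that first appear on $t$-tuples. The cost is then a power of $n$. The comparison with moves of one entry of a tuple is in the spirit of~\cite{BH}, and representations are also sorted by their first row in~\cite{Kas}.

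Section~\ref{sec:gost} fixes the notation, and Section~\ref{sec:main} states the main theorem. Section~\ref{sec:pairs} deals with pairs. Section~\ref{sec:bochert} contains the quantitative form of Bochert's theorem and completes the proof.

\section{The round functions of GOST}\label{sec:gost}

Let $n=\delta m$, with $\delta\ge4$ and $m\ge2$. A \emph{word} is an element $a=(a_0,\dots,a_{n-1})$ of $V^0=\F_2^n$, and is identified with the residue $\sum a_i2^i$ modulo $2^n$. The bitwise sum of words is written $+$, and their sum and difference modulo $2^n$ are written $\boxplus$ and $\boxminus$. All intervals are intervals of integers, and $\log$ is to the base $2$. Permutations act on the right.

For $0\le j<\delta$, the positions $[jm,(j+1)m)$ form \emph{brick} $j$. Let $\gamma$ be the map which applies an S-box $\gamma_j$ to brick $j$, for each $j$. Let $R$ be the rotation which moves position $i$ to position $i+r$ modulo $n$, and put $S=\gamma R$. As in~\cite{ACS}, we assume throughout that
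\begin{equation}\label{eq:hyp}
\text{each $\gamma_j$ is a bijection of $\F_2^m$,}\qquad\text{and}\qquad m\le r\le n-m.
\end{equation}
The plaintext space is $V=V^0\times V^0$, and the round function with key $k\in V^0$ is
\[
(x,y)\tau_k=(y,\;x+(y\boxplus k)S).
\]
It is an even permutation~\cite[Lemma 3.2]{ACS}. We write $\mathcal G=\langle\tau_k:k\in V^0\rangle$. Note that $(x,y)\tau_k^{-1}=(y+(x\boxplus k)S,\,x)$, so that
\begin{equation}\label{eq:diff}
\begin{aligned}
(x,y)\tau_k\tau_l^{-1}&=(x+(y\boxplus k)S+(y\boxplus l)S,\;y),\\
(x,y)\tau_k^{-1}\tau_l&=(x,\;y+(x\boxplus k)S+(x\boxplus l)S).
\end{aligned}
\end{equation}

\begin{remark}
The standard has $n=32$, $m=4$, $\delta=8$ and $r=11$.
\end{remark}

Let $\Omega$ be a set of $N\ge5$ points, and $\Omega^{(t)}$ the set of $t$-tuples of distinct points. Modules are finite-dimensional, complex and unitary. The functions on $\Omega^{(t)}$ form the permutation module, with $\|f\|^2=\sum_z|f(z)|^2$ and $\|fg-f\|^2=\sum_z|f(zg)-f(z)|^2$.

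\begin{definition}
Let $g$ be a random element of $\Alt(\Omega)$.
\begin{enumerate}
\item $g$ is \emph{$(t,\eps)$-uniform} if, for all $z,w\in\Omega^{(t)}$, the probability that $zg=w$ lies between $(1-\eps)/|\Omega^{(t)}|$ and $(1+\eps)/|\Omega^{(t)}|$.
\item The \emph{gap} of $g$ is the largest $\omega$ such that $|\E\langle vg,v\rangle|\le(1-\omega)\|v\|^2$ for every vector $v$ in every $\Alt(\Omega)$-module without nonzero fixed vectors.
\item $g$ \emph{expands $t$-tuples by} $\kappa>0$ if $\E\|fg-f\|^2\ge\kappa\|f\|^2$ for every function $f$ on $\Omega^{(t)}$ with sum zero.
\end{enumerate}
\end{definition}

In (2) it is enough to consider irreducible modules. The gap is a lower bound for the usual spectral gap of the undirected Cayley graph. It also controls products without inverses, which is what a cipher requires.

\begin{lemma}\label{lem:mix}
\
\begin{enumerate}
\item If $g$ has gap $\omega$ and $t\le N-2$, then a product of $s$ independent copies of $g$ is $(t,2N^te^{-\omega s})$-uniform.
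\item If $g$ expands $t$-tuples by $\kappa$, then a suitable product of $O(t\kappa^{-1}\log N)$ independent factors is $(t,10^{-3})$-uniform. Here each factor is the identity with probability $1/2$, and otherwise is a copy of $g$ or of $g^{-1}$ with equal probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the average of $g$, acting on the functions of sum zero on $\Omega^{(t)}$. In (1) this module has no nonzero fixed vector, so the numerical radius $w(P)$ is at most $1-\omega$. By the power inequality $w(P^s)\le w(P)^s$~\cite{Pea}, we have $\|P^s\|\le2w(P^s)\le2e^{-\omega s}$. This bounds the difference between each transition probability and $1/|\Omega^{(t)}|$. In (2) argue likewise with $\frac12+\frac14(P+P^*)$, which is self-adjoint with spectrum in $[0,1-\kappa/4]$.
\end{proof}

\section{The main theorem}\label{sec:main}

From now on random keys are uniformly distributed in $V^0$.

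\begin{theo}\label{theo:main}
There is an absolute constant $C$ such that the following hold for all parameters and S-boxes which satisfy~\eqref{eq:hyp}.
\begin{enumerate}
\item The round function $\tau_k$ with a random key has gap at least $(2^mn)^{-C}$.
\item Let $1\le t\le2^{2n}-2$ and $0<\eps<1$. If
\[
s\ge(2^mn)^{C}\bigl(t+\log(1/\eps)\bigr),
\]
then the encryption $\tau_{k_1}\cdots\tau_{k_s}$ with independent random keys is $(t,\eps)$-uniform.
\end{enumerate}
\end{theo}

Part (2) follows from part (1) and Lemma~\ref{lem:mix}(1), after increasing $C$.

\begin{cor}
For $s$ as in Theorem~\ref{theo:main}(2), no adversary who makes $t$ adaptive encryption and decryption queries distinguishes $s$ rounds from a uniformly random permutation with advantage greater than $\eps$.

If $s\ge(2^mn)^C2^{2n}$, then every even permutation of $V$ is an encryption with exactly $s$ rounds. In particular $\mathcal G=\Alt(V)$.
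\end{cor}

\begin{proof}
We may take the adversary to be deterministic, with no redundant queries. A given transcript then occurs exactly when the permutation maps a certain $t$-tuple to another, so its probabilities in the two experiments agree up to a factor $1\pm\eps$. For the second claim take $t=2^{2n}-2$ and $\eps=1/2$, since an even permutation is determined by its values at all but two points.
\end{proof}

\begin{remark}
Part (2) fails for $s<t$, because there are only $2^{ns}$ sequences of keys, while $|V^{(t)}|\ge(2^{2n}/e)^t\ge2^{nt}$.
\end{remark}

\begin{remark}
The theorem also holds for the enlarged cipher of~\cite{ACS}. A random round of that cipher is distributed as $\tau_k$ between two independent random translations. Its average is thus $TPT$, where $P$ is the average of $\tau_k$ and $T$ is an orthogonal projection, and $w(TPT)\le w(P)$.
\end{remark}

We shall need an element of small support. The last S-box provides one.

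\begin{lemma}\label{lem:word}
There are $L\le2^m$ and words $c_1,\dots,c_{2L}$ such that, for every key $k$, the permutation
\[
\tau_{k\boxplus c_1}\tau_{k\boxplus c_2}^{-1}\cdots\tau_{k\boxplus c_{2L-1}}\tau_{k\boxplus c_{2L}}^{-1}
\]
moves exactly one eighth of the points of $V$.
\end{lemma}

\begin{proof}
For a function $\phi$ from a cyclic group to an $\F_2$-vector space, let $\Delta_q\phi$ be the sum of $\phi$ and its translate by $q$. Then $\Delta_1^{2^i}=\Delta_{2^i}$. Regard $\phi=\gamma_{\delta-1}$ as a function on $\Z_{2^m}$. We have $\Delta_1^{2^m}\phi=0$, and $\Delta_1^{2^{m-1}}\phi\ne0$ since $\phi$ is injective. So for some $d$ with $2\le d<2^m$ the function $\Delta_1^d\phi$ is a nonzero constant.

Put $Q=2^{n-m}$ and $q=Q/8$. The value of $\Delta_Q^{d-1}\gamma$ at a word $z$ is zero outside the last brick, and is $(\Delta_1^{d-1}\phi)(\lfloor z/Q\rfloor)$ on that brick. It changes on replacing $z$ by $z\boxplus q$ exactly when there is a carry into the last brick, which happens for one eighth of the words $z$. Hence $\Delta_q\Delta_Q^{d-1}S$ is nonzero at one eighth of the words. Now $\Delta_Q^{d-1}$ is a sum of at most $d$ translations. By~\eqref{eq:diff}, the map
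\[
(x,y)\mapsto\bigl(x+(\Delta_q\Delta_Q^{d-1}S)(y\boxplus k),\,y\bigr)
\]
is therefore a product of the required form.
\end{proof}

\section{Pairs}\label{sec:pairs}

An element $((x,y),(x',y'))$ of $V^{(2)}$ will be called a \emph{state}, and written $(\bx,\by)$, where $\bx=(x,x')$ and $\by=(y,y')$ are \emph{pairs} of words. For a function $f$ on the states put
\[
\cE(f)=\E_k\|f\tau_k-f\|^2=\E_k\|f\tau_k^{-1}-f\|^2 .
\]
Let $W$ be the least even integer with $W\ge2m+6\log n+24$, and put $\theta=2^{-164W-1}$. All implied constants are absolute. Note that $2^{O(W)}=(2^mn)^{O(1)}$.

\begin{theo}\label{theo:pairs}
The round function with a random key expands $2$-tuples by $2^{-O(W)}$.
\end{theo}

For a pair $\by$, let $b(\by)$ be the first brick on which $y$ and $y'$ differ, with $b(\by)=\infty$ if $y=y'$. For $1\le j\le\delta$, let $\theta_j(\by)$ be the distance from $(y\boxminus y')/2^{jm}$ to the nearest integer. This measures how often the carries into brick $j$ differ when one key is added to both words. We have $\theta_j(\by)>0$ if and only if $j>b(\by)$.

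\begin{definition}
A pair $\by$ is \emph{spread} if $\theta_j(\by)\ge\theta$ whenever $b(\by)<j\le\delta$. It is \emph{good} if it is spread and $y\boxminus y'$ is odd.
\end{definition}

We show in Subsection~\ref{sub:reach} that a function with small $\cE(f)$ has substantial weight on the states with $\by$ good, and in Subsection~\ref{sub:good} that it is nearly constant on them.

\subsection{The effect of the key}

For pairs $\ba=(a,a')$ and $\by$, define
\[
\phi(k)=a\cdot(y\boxplus k)\gamma+a'\cdot(y'\boxplus k)\gamma\in\F_2,
\qquad
\beta(\ba,\by)=\Pr[\phi(k)\ne\phi(l)],
\]
where the dot is the scalar product and $k,l$ are independent random keys. Let $\chi_\ba(\bx)=(-1)^{aR\cdot x+a'R\cdot x'}$. By~\eqref{eq:diff}, the permutation $\tau_k\tau_l^{-1}$ fixes $\by$ and translates $\bx$, in such a way that
\begin{equation}\label{eq:char}
\text{$\chi_\ba(\bx)$ is multiplied by $(-1)^{\phi(k)+\phi(l)}$.}
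\end{equation}
The permutation $\tau_k^{-1}\tau_l$ does the same with $\bx$ and $\by$ exchanged. So each consequence of~\eqref{eq:char} has a \emph{mirror} version.

\begin{lemma}\label{lem:bias}
Let $\ba\ne0$, and let $j$ be the last brick on which $\ba$ is nonzero.
\begin{enumerate}
\item If $j\ge1$ and $\ba$ is zero on all other bricks, then $\beta(\ba,\by)\ge2^{-m-1}\theta_j(\by)$.
\item If $j\ge2$, then $\beta(\ba,\by)\ge2^{-2m-2}\theta_{j-1}(\by)$.
\item If $j=1$ and $y\boxminus y'$ is odd, then $\beta(\ba,\by)\ge2^{-2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\beta(\ba,\by)$. Comparing with an independent key, we see that $\Pr[\Delta_q\phi(k)\ne0]\le2\beta$ for every $q$. Hence $\Pr[\Delta_q\Delta_Q\phi(k)\ne0]\le4\beta$ for all $q,Q$.

Let $Q=2^{im}$ with $i\ge1$, and let $M$ be a power of $2$ with $MQ\le2^n$. Let $\psi,\psi':\Z_M\to\F_2$ be not both constant, and put
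\begin{equation}\label{eq:u}
u(k)=\psi(\lfloor(y\boxplus k)/Q\rfloor)+\psi'(\lfloor(y'\boxplus k)/Q\rfloor).
\end{equation}
We claim that for the integer $q=Q\theta_i(\by)$,
\begin{equation}\label{eq:carry}
\Pr[\Delta_qu(k)\ne0]\ge\theta_i(\by)/M.
\end{equation}
Say $\psi$ is not constant. With probability $q/Q$, the residue of $y\boxplus k$ modulo $Q$ lies in $[Q-q,Q)$. The residue of $y'\boxplus k$ then lies outside this interval, by the choice of $q$. So adding $q$ to the key increases the argument of $\psi$ by one and leaves that of $\psi'$ unchanged. The argument of $\psi$ is still uniform in $\Z_M$, and~\eqref{eq:carry} follows.

Below, $a_j$ and $a'_j$ denote the restrictions of $a$ and $a'$ to brick $j$. We may assume $a_j\ne0$. As $\gamma_j$ is bijective, $w\mapsto a_j\cdot w\gamma_j$ is not constant.

For (1), apply~\eqref{eq:carry} to $u=\phi$, with $i=j$ and $M=2^m$.

For (2), take $i=j-1$ and $M=2^{2m}$. Then $u=\Delta_Q\phi$ has the form~\eqref{eq:u}, because the bricks before $j-1$ cancel. Here $\psi=\Delta_1\Psi$, where
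\[
\Psi(z+2^mw)=a_{j-1}\cdot z\gamma_{j-1}+a_j\cdot w\gamma_j\qquad(0\le z,w<2^m).
\]
If $\psi$ were constant, then $\Psi$ would have period $2$, hence period $2^m$, which is not the case. So~\eqref{eq:carry} applies.

In (3) the function $\phi$ has period $2^{2m}$, so it suffices to show that it is not constant. Suppose it is. Take $i=1$ and $M=2^m$. Then $u=\Delta_Q\phi=0$ has the form~\eqref{eq:u}, where $\psi$ and $\psi'$ are obtained by applying $\Delta_1$ to $w\mapsto a_1\cdot w\gamma_1$ and $w\mapsto a_1'\cdot w\gamma_1$. By~\eqref{eq:carry} they are both constant. They are then equal, and $\psi\ne0$, so both are $1$. Thus $a_1\cdot w\gamma_1$ and $a'_1\cdot w\gamma_1$ both equal the parity of $w$, up to constants. Now sum $\phi(k)$ over $0\le k<2^m$. The constants contribute zero, and so does brick $0$, since the elements of $\F_2^m$ add up to zero for $m\ge2$. The identity $\sum_{k=0}^{2^m-1}\lfloor(y+k)/2^m\rfloor=y$ between integers shows that the sum is the parity of $y\boxminus y'$, which is $1$. But the sum of a constant function is $0$.
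\end{proof}

\subsection{How differences spread}

Let $d=y\boxminus y'$ have bits $d_0,\dots,d_{n-1}$, and put $d_{-1}=0$. A position $i\in[0,n)$ is \emph{live} for $\by$ if $d_i\ne d_{i-1}$. The first position in which $y$ and $y'$ differ is the first live position. If $i$ is live, then $d/2^{i+1}$ is at distance at least $1/4$ from the integers, so
\begin{equation}\label{eq:live}
\theta_j(\by)\ge2^{i-jm-1}\qquad\text{whenever $i<jm\le n$.}
\end{equation}

\begin{definition}
Let $X,Y\subseteq[0,n)$. We say that $Y$ \emph{feeds} $X$ if, for every $i\in Y$ and every interval
\[
J\subseteq[i+W,i+42W)\cap[0,n)
\]
of length $W$, the set $J+r$, reduced modulo $n$, meets $X$. A state is \emph{regular} if the sets of live positions of $\bx$ and of $\by$ feed each other.
\end{definition}

\begin{lemma}\label{lem:regular}
In a regular state both $\bx$ and $\by$ are spread.
\end{lemma}

\begin{proof}
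Let $X$ and $Y$ be the sets of live positions. By symmetry and~\eqref{eq:live}, it suffices to show that if $Y\neq\emptyset$, then every interval of length $164W$ in $[\min Y,n)$ meets $Y$. Choose $\rho\equiv r\pmod n$ with $|\rho|=\min(r,n-r)$.

Suppose first that $|\rho|<40W$. If $i\in Y$ and $i+82W\le n$, then the choice $J=[i+41W,i+42W)$ shows that $X$ meets $(i,i+82W)$. The same holds with $X$ and $Y$ exchanged. So $Y$ meets $(i,i+164W)$ whenever $i\in Y$ and $i+164W\le n$, which gives the claim.

Suppose now that $|\rho|\ge40W$. Extend $X$ and $Y$ periodically to $\Z$, and call the intervals $[qn,(q+1)n)$ \emph{periods}. The feeding condition applies whenever $J$ lies in the period of $i$. Call an integer \emph{far} if its distance from $n\Z$ is at least $20W$. Of two integers which differ by $r$, at least one is far. Put $Z=[-2W,0)+n\Z$, and call an interval \emph{void} for $X$ if it misses $X\setminus Z$, and likewise for $Y$. We prove the following.
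\begin{quote}
$(*)$ Let $[a+r,b+r)$ be void for $X$, with $b-a\ge5W$. Then $[a,b-5W)$ is void for $Y$. If $a$ is far, then so is $[a-15W,b-5W)$ void for $Y$.
\end{quote}
For an integer $c$, put $J_1(c)=[c+W,c+2W)$ and $J_2(c)=[c+4W,c+5W)$. At least one of $J_1(c)+r$ and $J_2(c)+r$ misses $Z$. Given $i\in Y\setminus Z$ in the interval in question, we find $J\subseteq[a,b)$ to which the feeding condition at $i$ applies and such that $J+r$ misses $Z$. This is a contradiction.

Let $i\ge a$. As $i\notin Z$, the interval $J_1(i)$ lies in the period of $i$, and we take it if $J_1(i)+r$ misses $Z$. Otherwise $i+r$ is not far, so $i$ is far, and we take $J_2(i)$. Next let $a-15W\le i<a$, with $a$ far. Then $J_1(a)$ and $J_2(a)$ both lie in $[i+W,i+42W)$ and in the period of $i$, and one of them will do. This proves $(*)$, which also holds with $X$ and $Y$ exchanged.

Suppose that there is a void interval of length at least $20W$, for either set. Apply $(*)$ once if the corresponding $a$ is far. Otherwise apply it twice, noting that $a-r$ is far. In both cases we obtain a void interval which is longer by at least $5W$. So there are arbitrarily long void intervals for one of the sets, and by $(*)$ for both. Then $Y\subseteq Z$, and the claim is vacuous. In the remaining case every interval of length $20W$ meets $Y$.
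\end{proof}

\subsection{Reaching the good pairs}\label{sub:reach}

\begin{lemma}\label{lem:reach}
Let $\|f\|=1$ and $\cE(f)=\eta^2$, with $0\le\eta\le2^{-170W}$. Then the probability measure $p=|f|^2$ on the states satisfies $p(\by\text{ is good})\ge1/(10n)$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality $\|pg-p\|_1\le2\|fg-f\|$ for every permutation $g$. Hence
\begin{equation}\label{eq:tv}
\E_k\|p\tau_k^{\pm1}-p\|_1\le2\eta,\qquad\E_{k,l}\|p\tau_k\tau_l^{-1}-p\|_1\le4\eta.
\end{equation}
Together with~\eqref{eq:char}, this gives, for every $\ba$,
\[
\sum_{\by:\,y\ne y'}\beta(\ba,\by)\,\Bigl|\sum_\bx p(\bx,\by)\chi_\ba(\bx)\Bigr|\le2\eta.
\]
Let $J$ be a set of positions. Let $\mathcal Y$ be a set of pairs with $y\ne y'$, on which $\beta(\ba,\by)\ge\beta_0>0$ for all nonzero $\ba$ supported in $J$. Let $\mathcal X$ be a set of pairs, of density $\xi$, defined by a condition on the bits in the positions $J+r$ modulo $n$. Expanding the indicator of $\mathcal X$ in the characters $\chi_\ba$, we obtain
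\begin{equation}\label{eq:equi}
\bigl|\,p(\bx\in\mathcal X,\ \by\in\mathcal Y)-\xi\,p(\by\in\mathcal Y)\bigr|\le2\cdot4^{|J|}\eta/\beta_0 .
\end{equation}
In each of our uses of~\eqref{eq:equi} the right-hand side is at most $2^{-5W}$.

\emph{Most states are regular.} Fix $i$ and $J$ as in the definition of feeding, and let $\mathcal Y$ consist of the pairs for which $i$ is live. If $\ba\ne0$ is supported in $J$, then its last nonzero brick $j$ satisfies $i<(j-1)m<i+42W$. By Lemma~\ref{lem:bias}(2) and~\eqref{eq:live} we may take $\beta_0=2^{-44W}$. The set $J+r$ modulo $n$ contains an interval $J'\subseteq[0,n)$ of length $W/2$. If $J'$ has no live position for $\bx$, then the bits of $x\boxminus x'$ in $J'$ are all equal. Allowing for a borrow, the restrictions of $x$ and $x'$ to $J'$, read as integers, then differ by $0$ or $\pm1$ modulo $2^{W/2}$. This condition defines a set $\mathcal X$ of density $3\cdot2^{-W/2}$. Summing~\eqref{eq:equi} and its mirror version over $i$ and $J$, we find
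\[
p(\text{not regular})\le2n^2\bigl(3\cdot2^{-W/2}+2^{-5W}\bigr)\le1/(200n).
\]
By Lemma~\ref{lem:regular}, both pairs are spread outside a set of this measure.

\emph{The first difference descends.} Let $\mathcal D$ be the set of states with $b(\by)m<n-r$. Consider a state outside $\mathcal D$ with $b=b(\by)\le b(\bx)$. For every key, $(y\boxplus k)\gamma$ and $(y'\boxplus k)\gamma$ differ on brick $b$. The rotation takes this brick to $[bm+r-n,(b+1)m+r-n)$. By~\eqref{eq:hyp} this interval lies in $[0,bm)$, where $x$ and $x'$ agree. So $\tau_k$ takes the state to a state $(\by,\mathbf z)$ with $b(\mathbf z)<b(\by)$. Repeating, we enter $\mathcal D$ within $\delta-1$ rounds. If instead $b(\bx)<b(\by)$, the same argument with inverse rounds gives a state with $b(\bx)m<n-r$, and one more inverse round takes it into $\mathcal D$.

Thus, for any keys, each state is sent into $\mathcal D$ by one of the $2\delta+1$ permutations $1$, $\tau_{k_1}\cdots\tau_{k_i}$ and $\tau_{k_1}^{-1}\cdots\tau_{k_i}^{-1}$, where $1\le i\le\delta$. Averaging over the keys and using~\eqref{eq:tv}, we get $1\le(2\delta+1)(p(\mathcal D)+2\delta\eta)$. So $p(\mathcal D)\ge1/(2n)$.

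\emph{The difference becomes odd.} Let $j=\lceil(n-r)/m\rceil$, so that $1\le j\le\delta-1$. The rotation takes position $jm$ into brick $0$. Apply~\eqref{eq:equi} with $J=\{jm\}$, with $\mathcal Y$ the set of spread pairs such that $b(\by)<j$, and with $\mathcal X$ the set of pairs which differ in position $jm+r-n$. Lemma~\ref{lem:bias}(1) allows $\beta_0=2^{-m-1}\theta$. Since $b(\by)<j$ on $\mathcal D$, we obtain
\[
p(b(\bx)=0)\ge\frac12\Bigl(\frac1{2n}-\frac1{200n}\Bigr)-2^{-5W}\ge\frac{0.24}n.
\]
The position $n-r$ lies outside brick $0$, and the rotation takes it to position $0$. Apply the mirror version of~\eqref{eq:equi}, with the same $\beta_0$, to $J=\{n-r\}$ and the spread pairs $\bx$ with $b(\bx)=0$. This gives
\[
p(y\boxminus y'\text{ is odd})\ge\frac12\Bigl(\frac{0.24}{n}-\frac1{200n}\Bigr)-2^{-5W}\ge\frac{0.11}n.
\]
It remains to discard the states in which $\by$ is not spread.
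\end{proof}

\subsection{Mixing on the good pairs}\label{sub:good}

Let $A_y$ be the set of states with $\by$ good, and $A_x$ the set of states with $\bx$ good.

\begin{lemma}\label{lem:good}
For every $f$ there is a constant $c$ with $\|(f-c)1_{A_y}\|^2\le2^{O(W)}\cE(f)$.
\end{lemma}

\begin{proof}
We write $f'\approx f''$ on $A$ if $\|(f'-f'')1_A\|^2\le2^{O(W)}\cE(f)$. Let $\bar\bx\in U=\F_2^m\times\F_2^m$ be the restriction of a pair $\bx$ to the positions $[r,r+m)$. By~\eqref{eq:hyp} these positions lie outside brick $0$.

For a uniformly random pair, $\Pr[0<\theta_j<\theta]\le2\theta$ for each $j$, and we have $2^{4m+1}\delta\theta\le1/2$. Therefore:
\begin{quote}
$(\dagger)$ Among the pairs $\by$ with a given $\bar\by$, and with given values of opposite parity on brick $0$, at least half are good. So at least a quarter of the pairs with a given $\bar\by$ are good.
\end{quote}

On $A_y$, let $f_1(\bx,\by)$ be the average of $f(\bx^*,\by)$ over all $\bx^*$ with $\bar\bx^*=\bar\bx$. For fixed $\by$, this is the part of the Fourier expansion of $f(\cdot,\by)$ in which $\ba$ is supported on brick $0$. For all other $\ba$, and good $\by$, parts (2) and (3) of Lemma~\ref{lem:bias} give $\beta(\ba,\by)\ge2^{-2m-2}\theta$. By~\eqref{eq:char} and Parseval's identity,
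\[
4\cdot2^{-2m-2}\theta\,\|(f-f_1)1_{A_y}\|^2\le\E_{k,l}\|f\tau_k\tau_l^{-1}-f\|^2\le4\cE(f).
\]
So $f\approx f_1$ on $A_y$. In the same way $f\approx f_2$ on $A_x$, where $f_2$ depends only on $(\bx,\bar\by)$.

Let $F(\bar\bx,\bar\by)$ be the average of $f_2(\bx^*,\by)$ over the good $\bx^*$ with $\bar\bx^*=\bar\bx$. On $A_x\cap A_y$ this averaging is an orthogonal projection which fixes $f_1$, and $f_1\approx f_2$. Hence $f_1\approx F$ and $f_2\approx F$ on $A_x\cap A_y$. Since $f_1-F$ depends on $\bx$ only through $\bar\bx$, it follows from $(\dagger)$ that $f_1\approx F$ on all of $A_y$. Likewise $f_2\approx F$ on $A_x$. Thus $f\approx F$ on both $A_x$ and $A_y$.

Every $\tau_k$ maps $A_y$ onto $A_x$. On $A_y$ it sends $(\bar\bx,\bar\by)$ to $(\bar\by,\bar\bx+s)$, where $s$ lies in
\[
\mathcal S=\{(w\gamma_0,w'\gamma_0):w,w'\in\Z_{2^m}\text{ of opposite parity}\}\subseteq U.
\]
For a given key, $s$ determines and is determined by the values of $\by$ on brick $0$. By $(\dagger)$, each triple $(\bar\bx,\bar\by,s)\in U\times U\times\mathcal S$ therefore arises from at least $2^{4n-6m-1}$ states of $A_y$. Comparing $f$ with $F$ before and after a random round, we get
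\begin{equation}\label{eq:edge}
2^{4n}|F(u,v)-F(v,u+s)|^2\le2^{O(W)}\cE(f)\qquad(u,v\in U,\ s\in\mathcal S).
\end{equation}

The undirected graph on $U\times U$ with edges $\{(u,v),(v,u+s)\}$ is connected. Indeed, a path of length two adds any element of $\mathcal S+\mathcal S$ to either coordinate. Let $H$ be the subgroup generated by $\mathcal S+\mathcal S$. As $|\mathcal S|=|U|/2$, either $H=U$, and we are done, or $H$ has index $2$ and $\mathcal S$ is one of its cosets. In the second case $\mathcal S\ne H$, because $0\notin\mathcal S$. The edges then induce the map $(u,v)\mapsto(v,u+1)$ on $(U/H)^2=\F_2^2$, which is a $4$-cycle.

The graph has $2^{4m}$ vertices, and there are fewer than $2^{4n}$ states. So~\eqref{eq:edge} gives $F\approx F(0,0)$ on the set of all states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:pairs}]
Let $f\ne0$ have sum zero, and let $c$ be as in Lemma~\ref{lem:good}. Then $\cE(f-c)=\cE(f)$ and $\|f\|\le\|f-c\|$. If $\cE(f)>2^{-340W}\|f-c\|^2$, we are done. Otherwise Lemma~\ref{lem:reach} applies to $(f-c)/\|f-c\|$, and
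\[
\|f-c\|^2\le10n\,\|(f-c)1_{A_y}\|^2\le2^{O(W)}\cE(f).\qedhere
\]
\end{proof}

\section{Bochert}\label{sec:bochert}

Bochert's theorem states that a doubly transitive group of degree $N>216$ contains the alternating group if it has a nonidentity element which moves fewer than $N/4$ points~\cite[Section 5.4]{DM}. We prove a spectral version.

\begin{theo}\label{theo:bochert}
There are absolute constants $N_0$ and $C_0$ with the following property. Let $g$ be a random element of $\Alt(\Omega)$, where $|\Omega|=N\ge N_0$. Assume that
\begin{enumerate}
\item $g$ expands $2$-tuples by $\kappa$, and
\item there are random permutations $g_1,\dots,g_{2L}$, each distributed as $g$ but not necessarily independent, such that $g_1g_2^{-1}\cdots g_{2L-1}g_{2L}^{-1}$ always moves between $N/10$ and $N/5$ points.
\end{enumerate}
Then the gap of $g$ is at least $\kappa^2L^{-2}(\log N)^{-C_0}$.
\end{theo}

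Write $\sigma(a)=|\supp a|/N$, and put $\eps_0=10^{-3}$. By (1) and Lemma~\ref{lem:mix}(2), there is a $(2,\eps_0)$-uniform permutation $h$ which is a product of $O(\kappa^{-1}\log N)$ copies of $g^{\pm1}$ and $1$. For a fixed permutation $a$ and distinct points $z,w$, the conjugate $a'=hah^{-1}$ satisfies
\begin{equation}\label{eq:conj}
\begin{gathered}
|\Pr[z\in\supp a']-\sigma(a)|\le\eps_0\sigma(a),\qquad
\Pr[z,w\in\supp a']\le(1+\eps_0)\sigma(a)^2,\\
\Pr[za'=w]\le(1+\eps_0)\sigma(a)/(N-1).
\end{gathered}
\end{equation}
This is because each of these events depends only on $(zh,wh)$.

Let $M_\lambda$ be the irreducible $\Sym(\Omega)$-module of a partition $\lambda$, and call $N-\lambda_1$ its \emph{level}. We use the following standard facts~\cite{Sag}. By Young's rule, $M_\lambda$ occurs in the permutation module on $\Omega^{(t)}$ if and only if its level is at most $t$. Conjugate partitions give isomorphic $\Alt(\Omega)$-modules. So each nontrivial irreducible $\Alt(\Omega)$-module lies in some $M_\lambda$ of positive level, where $\lambda$ has at most $\lambda_1$ rows.

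\subsection{One level at a time}

\begin{lemma}\label{lem:level}
Let $M_\lambda$ have level $t\ge1$, and let $a$ be a permutation with $0<t\sigma(a)\le1/5$. Then
\[
\E\|fhah^{-1}-f\|^2\ge t\sigma(a)\|f\|^2\qquad\text{for all }f\in M_\lambda.
\]
\end{lemma}

\begin{proof}
Put $\sigma=\sigma(a)$ and $a'=hah^{-1}$, and embed $M_\lambda$ isometrically in the functions on $\Omega^{(t)}$. A \emph{line} is the set of tuples obtained by fixing all entries but one. Each tuple lies on $t$ lines, and each line has $N'=N-t+1$ elements. The functions which do not depend on a given entry form a copy of the module on $\Omega^{(t-1)}$, and so they are orthogonal to $M_\lambda$. Hence $f$ has sum zero on every line.

Fix a line, let $Y$ be the set of its $t-1$ fixed entries, and identify the line with $\Omega\setminus Y$. For distinct $z,w$ on it, let $K(z,w)$ be the probability that $a'$ fixes $Y$ pointwise and sends $z$ to $w$. By~\eqref{eq:conj}, we have $K(z,w)\le q=(1+\eps_0)\sigma/(N-1)$. Each row sum and each column sum of $K$ is the probability that $a'$ fixes $Y$ pointwise and moves a given further point. This is at least
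\[
\rho=(1-\eps_0)\sigma-(1+\eps_0)(t-1)\sigma^2\ge0.79\,\sigma.
\]
Let $\Sigma$ be the sum of $|f|^2$ over the line. Since $f$ has sum zero there,
\begin{align*}
\sum_{z\ne w}K(z,w)|f(z)-f(w)|^2
&=2qN'\Sigma-\sum_{z\ne w}(q-K(z,w))|f(z)-f(w)|^2\\
&\ge2qN'\Sigma-4\bigl((N'-1)q-\rho\bigr)\Sigma\\
&\ge\bigl(4\rho-2(1+\eps_0)\sigma\bigr)\Sigma\ \ge\ \sigma\Sigma.
\end{align*}
Summed over all lines, the left-hand side is the part of $\E\|fa'-f\|^2$ in which exactly one entry moves, and the right-hand side is $t\sigma\|f\|^2$.
\end{proof}

\subsection{Supports of every size}

For the rest of the proof of Theorem~\ref{theo:bochert}, fix a unit vector $v\in M_\lambda$, where $\lambda$ has level $t\ge1$ and at most $\lambda_1$ rows. Choose $\zeta$ of modulus $1$ such that
\[
\eta^2:=\E\|vg-\zeta v\|^2=2-2|\E\langle vg,v\rangle|.
\]
We have to bound $\eta$ from below. Put
\[
\ell(a)=\|va-v\|,\qquad\ell^*(a)=\min_{|\xi|=1}\|va-\xi v\|.
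\]
Both functions are subadditive and invariant under inversion, and
\[
\ell(bab^{-1})\le\ell(a)+2\ell^*(b).
\]
Since $\ell(g_1g_2^{-1})\le\|vg_1-\zeta v\|+\|vg_2-\zeta v\|$, assumption (2) gives a permutation $a_0$ with $1/10\le\sigma(a_0)\le1/5$ and $\ell(a_0)\le2L\eta$. Also $\E\,\ell^*(g)^2\le\eta^2$. By Minkowski's inequality there is thus a number
\begin{equation}\label{eq:D}
D=O(L\kappa^{-1}\log N)\,\eta\qquad\text{with}\qquad\ell(a_0)\le D,\quad\E\,\ell^*(h)^2\le D^2.
\end{equation}
It suffices to prove that $D\ge(\log N)^{-O(1)}$.

The next lemma is a two-sided form of the commutator step of~\cite{BBS,HSZ}.

\begin{lemma}\label{lem:comm}
Let $0<\sigma(a),\sigma(b)\le1/5$, and put $M=\sigma(a)\sigma(b)N$.
\begin{enumerate}
\item If $M\ge1000$, there is a permutation $c$ with $M/4\le|\supp c|\le4M$ and $\ell(c)\le2\ell(a)+2\ell(b)+8D$.
\item If $M\le1/4$, there is a $3$-cycle $c$ with $\ell(c)\le2\ell(a)+2\ell(b)+8D/\sqrt M$.
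\end{enumerate}
\end{lemma}

\begin{proof}
Let $b'=hbh^{-1}$ and $c=[a,b']$, so that $\ell(c)\le2\ell(a)+2\ell(b)+4\ell^*(h)$. Let $I=\supp a\cap\supp b'$ and $X=|I|$. As is well known, $\supp c\subseteq I\cup Ia\cup Ib'$, and $c$ is a $3$-cycle if $X=1$. Let $X'$ count the $z\in I$ with $za\in\supp b'$. Every other $z\in I$ satisfies $zab'=za\ne zb'a$. Hence
\[
X-X'\le|\supp c|\le3X.
\]
By~\eqref{eq:conj},
\[
|\E X-M|\le\eps_0M,\qquad\E X(X-1)\le(1+\eps_0)M^2,\qquad\E X'\le(1+\eps_0)M/5.
\]

In case (1) we get $\E(X-M)^2\le3\eps_0M^2+(1+\eps_0)M\le0.0041M^2$. The events $|X-M|>M/4$, $X'>M/2$ and $\ell^*(h)>2D$ therefore have probabilities at most $0.07$, $0.41$ and $0.25$. Choose a value of $h$ for which none of them occurs.

In case (2), $\Pr[X=1]\ge\E X-\E X(X-1)\ge M/2$, while $\ell^*(h)>2D/\sqrt M$ with probability at most $M/4$.
\end{proof}

Put $\Lambda=10^6(5\ln N)^4$.

\begin{lemma}\label{lem:scales}
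For every $\sigma$ with $\Lambda/N\le\sigma\le1$ there is a permutation $a$ with $\sigma/\Lambda\le\sigma(a)\le\min(\sigma,1/5)$ and $\ell(a)\le\Lambda D$.
\end{lemma}

\begin{proof}
Write $\alpha_i=\sigma(a_i)$. As long as $\alpha_i^2N\ge1000$, obtain $a_{i+1}$ from Lemma~\ref{lem:comm}(1) with $a=b=a_i$. Then $\alpha_i^2/4\le\alpha_{i+1}\le4\alpha_i^2$, so $4\alpha_i\le(4/5)^{2^i}$. The sequence thus stops at an index $i_0$ with $2^{i_0}\le5\ln N$. Put $\alpha_{i_0+1}=0$, and
\[
\Lambda_i=10\cdot16^i,\qquad D_i=(4^{i+1}-3)D.
\]
We have $4D_i+8D\le D_{i+1}$, so $\ell(a_i)\le D_i$. Also $4000\Lambda_{i_0+1}\le\Lambda$ and $D_{i_0+1}\le\Lambda D$.

We show by induction on $i\le i_0+1$ that, whenever $\max(\alpha_i,\Lambda/N)\le\sigma\le1$, there is $a$ with $\sigma/\Lambda_i\le\sigma(a)\le\min(\sigma,1/5)$ and $\ell(a)\le D_i$. For $i=0$ take $a_0$. In passing from $i$ to $i+1$ we may assume $\sigma<\alpha_i$.

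If $\sigma<4\alpha_i^2$, then $\alpha_i^2N>\Lambda/4>1000$, so $i<i_0$. As $\sigma/16\le\alpha_{i+1}\le\sigma$, we can take $a_{i+1}$.

Otherwise $\sigma'=\sigma/(4\alpha_i)$ satisfies $\max(\alpha_i,\sigma)\le\sigma'\le1$. Let $b$ be given by the inductive hypothesis for $\sigma'$. Then $\alpha_i\sigma(b)N\ge\sigma N/(4\Lambda_i)\ge1000$. Applied to $a_i$ and $b$, Lemma~\ref{lem:comm}(1) gives $c$ with $\sigma/(16\Lambda_i)\le\sigma(c)\le\sigma<1/5$ and $\ell(c)\le D_{i+1}$.
\end{proof}

\subsection{The case $t\le N/(5\Lambda)$}

Take $a$ from Lemma~\ref{lem:scales} with $\sigma=1/(5t)$. By Lemma~\ref{lem:level},
\[
\frac1{5\Lambda}\le\E\,\ell(hah^{-1})^2\le(\Lambda+2)^2D^2,
\]
so that $D\ge(\log N)^{-O(1)}$.

\subsection{The case $t>N/(5\Lambda)$}

We choose $N_0$ so large that $N^{-1/2}/2$ and $1/15$ are both at least $\Lambda/N$. Take $a$ from Lemma~\ref{lem:scales} with $\sigma=N^{-1/2}/2$. Then $1/(4\Lambda^2)\le\sigma(a)^2N\le1/4$, and Lemma~\ref{lem:comm}(2) gives a $3$-cycle $c$ with $\ell(c)\le20\Lambda D$.

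Next take $b$ from Lemma~\ref{lem:scales} with $\sigma=1/15$. The functions of sum zero on $\Omega^{(3)}$ form an orthogonal sum of modules of levels $1$, $2$ and $3$. By Lemma~\ref{lem:level}, the random permutation $hbh^{-1}$ expands $3$-tuples by $1/(15\Lambda)$. Lemma~\ref{lem:mix}(2) now gives a $(3,\eps_0)$-uniform permutation $h'$ with
\[
\bigl(\E\,\ell(h')^2\bigr)^{1/2}=O(\Lambda^2D\log N).
\]
The conjugate $h'ch'^{-1}$ takes each $3$-cycle as a value with at least half of the uniform probability. So for a uniformly random $3$-cycle $u$,
\begin{equation}\label{eq:three}
\E\,\ell(u)^2=O(\Lambda^4D^2\log^2N).
\end{equation}

By Frobenius' formula (see~\cite[Appendix A]{HSZ}), the sum of the $N(N-1)(N-2)/3$ cycles of length $3$ acts on $M_\lambda$ as the scalar $\sum_jc_j^2-\binom N2$. Here $c_0,\dots,c_{N-1}$ are the contents (column minus row) of the boxes of $\lambda$, listed row by row. For the trivial module $c_j=j$. In our case $|c_j|\le\min(j,N-t-1)$, because $\lambda$ has at most $N-t$ rows and columns. So the scalar falls short of its value on the trivial module by at least $1^2+\dots+t^2\ge t^3/3$. Therefore
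\[
\E\,\ell(u)^2=2-2\,\E\langle vu,v\rangle\ge2(t/N)^3\ge2(5\Lambda)^{-3}.
\]
With~\eqref{eq:three} this gives $D\ge(\log N)^{-O(1)}$ again. In view of~\eqref{eq:D}, Theorem~\ref{theo:bochert} is proved.

\subsection{Proof of Theorem~\ref{theo:main}}

Only part (1) remains. Take $\Omega=V$, so that $N=2^{2n}\ge2^{16}$, and $g=\tau_k$. The first assumption of Theorem~\ref{theo:bochert} holds with $\kappa=(2^mn)^{-O(1)}$, by Theorem~\ref{theo:pairs}. The second holds with $L\le2^m$, by Lemma~\ref{lem:word}, since each $k\boxplus c_i$ is uniformly distributed. If $N\ge N_0$, the gap is thus at least $(2^mn)^{-O(1)}$.

There are finitely many choices of parameters and S-boxes with $N<N_0$, and for these it suffices to show that the gap is positive. The group $\mathcal G$ is doubly transitive by Theorem~\ref{theo:pairs}, and has an element which moves $N/8$ points. So $\mathcal G=\Alt(V)$ by Bochert's theorem. If the gap were zero, then some unit vector $v$ in a nontrivial irreducible module would satisfy $v\tau_k=\zeta v$ for some scalar $\zeta$ and all $k$. That module would have dimension one, which is impossible because $\Alt(V)$ is perfect. \qed

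\begin{thebibliography}{CHH+24}

\bibitem[AP21]{AP} V.~G. Antipkin and D.~O. Pasko, \emph{On groups generated by ciphers based on Feistel network}, Mat. Vopr. Kriptogr. \textbf{12} (2021), no.~2, 39--55.

\bibitem[ACC19]{ACC} R.~Aragona, M.~Calderini and R.~Civino, \emph{Some group-theoretical results on Feistel networks in a long-key scenario}, arXiv:1912.06751.

\bibitem[ACS15]{ACS} R.~Aragona, A.~Caranti and M.~Sala, \emph{The group generated by the round functions of a GOST-like cipher}, arXiv:1507.03458.

\bibitem[BBS04]{BBS} L.~Babai, R.~Beals and \'A.~Seress, \emph{On the diameter of the symmetric group: polynomial bounds}, SODA 2004.

\bibitem[BLS26]{BLS} T.~Beyne, G.~Leander and I.~Sch\"utt, \emph{Pairwise independence of AES-like block ciphers}, EUROCRYPT 2026; Cryptology ePrint Archive 2025/1495.

\bibitem[BH08]{BH} A.~Brodsky and S.~Hoory, \emph{Simple permutations mix even better}, Random Structures Algorithms \textbf{32} (2008), 274--289.

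\bibitem[CDS09]{CDS} A.~Caranti, F.~Dalla Volta and M.~Sala, \emph{An application of the O'Nan-Scott theorem to the group generated by the round functions of an AES-like cipher}, Des. Codes Cryptogr. \textbf{52} (2009), 293--301.

\bibitem[CHH+24]{CHH} C.-F. Chen, J.~Haah, J.~Haferkamp, Y.~Liu, T.~Metger and X.~Tan, \emph{Incompressibility and spectral gaps of random circuits}, arXiv:2406.07478.

\bibitem[CG75]{CG} D.~Coppersmith and E.~Grossman, \emph{Generators for certain alternating groups with applications to cryptography}, SIAM J. Appl. Math. \textbf{29} (1975), 624--627.

\bibitem[DM96]{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Springer, 1996.

\bibitem[Dol10]{Dol} V.~Dolmatov (ed.), \emph{GOST 28147-89: encryption, decryption, and message authentication code (MAC) algorithms}, RFC 5830, 2010.

\bibitem[EG83]{EG} S.~Even and O.~Goldreich, \emph{DES-like functions can generate the alternating group}, IEEE Trans. Inform. Theory \textbf{29} (1983), 863--865.

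\bibitem[Gow96]{Gow} W.~T. Gowers, \emph{An almost $m$-wise independent random permutation of the cube}, Combin. Probab. Comput. \textbf{5} (1996), 119--130.

\bibitem[HSZ15]{HSZ} H.~A. Helfgott, \'A.~Seress and A.~Zuk, \emph{Random generators of the symmetric group: diameter, mixing time and spectral gap}, J. Algebra \textbf{421} (2015), 349--368; arXiv:1311.6742.

\bibitem[HSW93]{HSW} G.~Hornauer, W.~Stephan and R.~Wernsdorf, \emph{Markov ciphers and alternating groups}, EUROCRYPT 1993.

\bibitem[KRS88]{KRS} B.~S. Kaliski, R.~L. Rivest and A.~T. Sherman, \emph{Is the Data Encryption Standard a group?}, J. Cryptology \textbf{1} (1988), 3--36.

\bibitem[Kas07]{Kas} M.~Kassabov, \emph{Symmetric groups and expander graphs}, Invent. Math. \textbf{170} (2007), 327--354.

\bibitem[LPTV23]{LPTV} T.~Liu, A.~Pelecanos, S.~Tessaro and V.~Vaikuntanathan, \emph{Layout graphs, random walks and the $t$-wise independence of SPN block ciphers}, CRYPTO 2023; Cryptology ePrint Archive 2024/083.

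\bibitem[LTV21]{LTV} T.~Liu, S.~Tessaro and V.~Vaikuntanathan, \emph{The $t$-wise independence of substitution-permutation networks}, CRYPTO 2021; Cryptology ePrint Archive 2021/507.

\bibitem[MPW94]{MPW} S.~Murphy, K.~Paterson and P.~Wild, \emph{A weak cipher that generates the symmetric group}, J. Cryptology \textbf{7} (1994), 61--65.

\bibitem[Pea66]{Pea} C.~Pearcy, \emph{An elementary proof of the power inequality for the numerical radius}, Michigan Math. J. \textbf{13} (1966), 289--291.

\bibitem[Sag01]{Sag} B.~E. Sagan, \emph{The symmetric group}, second edition, Springer, 2001.

\bibitem[Wer92]{Wer} R.~Wernsdorf, \emph{The one-round functions of the DES generate the alternating group}, EUROCRYPT 1992.

\end{thebibliography}

\end{document}
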